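\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uD}{\underline{D}}
\newcommand{\uK}{\underline{K}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\uTor}{\underline{\operatorname{Tor}}}
\newcommand{\uHH}{\underline{\operatorname{HH}}}
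\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Koszul resolutions as Taylor resolutions]
{Koszul resolutions over free Tambara functors are Taylor resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free Tambara functors are the polynomial rings of equivariant algebra.
For cyclic groups of odd prime power order, Mehrle, Quigley, and Stahlhauer
resolved the Burnside functor over the free Tambara functor on an underlying
generator by totalizing a multicomplex of Koszul type. We give a short proof of
their theorem. Their total complex is a lift of the Taylor complex of a set of
monomials, and the classical contraction of that complex lifts along with it.
The proof applies to all groups of odd order. A variant gives a resolution of
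the least possible length for every finite group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Koszul complex resolves $\Z$ over $\Z[x_1,\ldots,x_r]$, and it is the usual
means of computing Tor and Hochschild homology for polynomial rings. Its
exactness is easy to see. The complex has one direct summand for each monomial
$w$, and if $w\neq1$, then wedging with the generator for any variable that
divides $w$ contracts that summand.

For a finite group $G$, the corresponding problem is to resolve the Burnside
functor $\uA$ over the free Tambara functor $\uR=\uA^{\cO^\top}[x_{G/e}]$. The
classical argument now fails, because a monomial fixed by a subgroup need not
be divisible by a variable fixed by that subgroup. For $G=C_{p^n}$ with $p$ odd,
Mehrle, Quigley, and Stahlhauer \cite{MQS} enlarge the Koszul complex to an
$(n+1)$-dimensional complex by adjoining generators for the norms of $x$. Their
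argument for exactness uses levelwise descriptions of $\uR$ and its free
modules, computes homology in one direction after another, and assembles the
results with a sequence of spectral sequences. We know of no other proof.

In this paper, we show that the classical argument works again for the enlarged
complex: the norms are exactly the fixed divisors that were missing. We write
down one contracting homotopy, and no intermediate homology has to be computed.

\subsection{Results}
Our main purpose is to prove the following.

\begin{maintheorem}[{\cite[Theorem 7.3]{MQS}}]\label{thmA}
Let $p$ be an odd prime and $G=C_{p^n}$. The total complex of
\cite[Construction 7.2]{MQS}, augmented by $x\mapsto0$, is a resolution of $\uA$
by free $\uR$-modules. Its length is $\sum_{i=0}^np^i$.
\end{maintheorem}

We restate that construction as Construction~\ref{con:MQS}. For $n\geq2$, the
printed rule for the denominators of its generators needs a correction before
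the differentials are defined. The correction is forced by the printed
differentials; see Remark~\ref{rem:denominators}. Theorem~\ref{thmA} is the cyclic case of a
statement about all groups of odd order.

\begin{maintheorem}[Theorem~\ref{thm:odd}]\label{thmB}
If $|G|$ is odd, then the Taylor complex of the monomials $\prod_{g\in c}x_g$,
where $c$ runs over all cosets of all subgroups of $G$, lifts to a free
$\uR$-module resolution of $\uA$ of length $\sum_{H\leq G}[G:H]$.
\end{maintheorem}

If we allow a different complex, the same method removes the hypothesis on $G$
and shortens the resolution.

\begin{maintheorem}[Theorem~\ref{thm:all}]\label{thmC}
For every finite group $G$, the $\uR$-module $\uA$ has a free resolution of
length $|G|$, and it has no shorter projective resolution.
\end{maintheorem}

The ingredients have precedents. The Taylor complex is from \cite{Tay66}, and we
learned to study it one monomial at a time from the theory of labeled simplicial
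and cell complexes \cite{BPS98,BS98}. The complex in Theorem~\ref{thmC} is
modeled on the order complex of an lcm-lattice \cite{GPW99}. Our description of
$\uR$ is a monoid ring construction of the kind studied by Nakaoka
\cite{Nak11}; see also \cite{HMQ21}. Balmer and Gallauer
\cite[Section 3]{BG23} use odd order to remove the signs from an equivariant
Koszul complex of permutation modules, as we do. Our lifting of matrices to
spans imitates the formation of Bredon cellular chains. What we add is the
identification of the complex of \cite{MQS} with a Taylor complex, and the
observation that its contraction survives the lifting.

\subsection{Outline}
In Section~\ref{sec:background}, we describe $\uR$ by monomials. In
Section~\ref{sec:lift}, we lift maps of permutation modules to maps of Mackey
functors. In Section~\ref{sec:odd}, we prove Theorems~\ref{thmB} and~\ref{thmA},
using no result of \cite{MQS}. The last two sections are not needed for these
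proofs. Section~\ref{sec:all} proves Theorem~\ref{thmC}, and
Section~\ref{sec:tor} revisits the application to Hochschild homology and
corrects the value of $\uTor^{\uR}_*(\uA,\uA)$ for $G=C_p$ when $p\geq5$.

\section{Background}\label{sec:background}

\subsection{Free Mackey functors}
Fix a finite group $G$, and write $G_t$ for the stabilizer of an element $t$ of
a $G$-set. For a $G$-set $T$, possibly infinite, let $\uA\{T\}$ be the free
Mackey functor on $T$. Its value on a finite $G$-set $U$ is the group
completion, under disjoint union, of the isomorphism classes of spans of
$G$-sets
\[
 T\leftarrow Y\to U\qquad\text{with $Y$ finite.}
\]
It is the direct sum of the representable Mackey functors on the orbits of $T$.
Thus $\uA\{*\}=\uA$ and $\uA\{T\}\boxtimes\uA\{T'\}\cong\uA\{T\times T'\}$. For
$t\in T$, we write $[t]\in\uA\{T\}(G/G_t)$ for the span
$T\leftarrow G/G_t=G/G_t$ that picks out $t$.

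\subsection{The free Tambara functor and its modules}
The value of $\uR$ on $U$ is the group completion of the semiring of
isomorphism classes of diagrams of finite $G$-sets
\begin{equation}\label{eq:poly}
 G\xleftarrow{\,f\,}X\xrightarrow{\,q\,}Y\to U
\end{equation}
\cite[Section 7]{Tam93}. Such a diagram is obtained from the generator $x$ by
restricting along $f$, taking the norm along $q$, and transferring to $U$.
Let $\varepsilon\colon\uR\to\uA$ be the map of Tambara functors with
$\varepsilon(x)=0$.

Let $M$ be the monoid of monomials in variables $x_g$, for $g\in G$, with the
action $\gamma x_g=x_{\gamma g}$. For $B\subseteq G$, put
$x^B=\prod_{g\in B}x_g$. For $w\in M$, let $\supp w$ be the set of $g$ such that
$x_g$ divides $w$.

\begin{lemma}\label{lem:R}
There is an isomorphism of Green functors $\uR\cong\uA\{M\}$, where the product
on the right is induced by that of $M$. It takes $\nm_e^H(x_g)$ to $[x^{Hg}]$,
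and it takes $\varepsilon$ to the projection onto the summand $\uA\{1\}=\uA$.
\end{lemma}

\begin{proof}
Given \eqref{eq:poly}, define a $G$-map $\mu\colon Y\to M$ by
$\mu(y)=\prod_{z\in q^{-1}(y)}x_{f(z)}$. The exponents of $\mu$ are the sizes of
the fibers of $X\to G\times Y$. Since $G\times Y$ is free, these sizes determine
$X$ up to isomorphism over $G\times Y$, and any invariant choice of sizes
occurs. So diagrams \eqref{eq:poly} correspond bijectively to spans
$M\leftarrow Y\to U$, compatibly with sums, restrictions, and transfers. The
product of two diagrams is a diagram over $Y\times_UY'$ whose fiber at $(y,y')$
is $q^{-1}(y)\sqcup q'^{-1}(y')$ \cite[Proposition 7.6]{Tam93}, so the monomials
multiply.

The norm $\nm_e^H(x_g)$ is the diagram $G\leftarrow G\to G/H=G/H$ with
$f(\gamma)=\gamma g$, for which $\mu(eH)=x^{Hg}$. Finally, if $Y$ is an orbit,
then the norm of $0$ along $q$ is $1$ when $X$ is empty and $0$ otherwise.
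This identifies $\varepsilon$.
\end{proof}

As in \cite{MQS}, an $\uR$-module is a module over the underlying Green functor.
The free module on a finite $G$-set $P$ is
$\uR\{P\}=\uR\boxtimes\uA\{P\}=\uA\{M\times P\}$, with the action
\begin{equation}\label{eq:action}
 [M\xleftarrow{\nu}Z\to U]\cdot[M\times P\xleftarrow{(\mu,s)}Y\to U]
 =[M\times P\xleftarrow{(\nu\mu,s)}Z\times_UY\to U].
\end{equation}

\section{Lifting maps of permutation modules}\label{sec:lift}

We will define our differentials and homotopies on permutation modules, and then
read their matrices as spans.

\begin{construction}\label{con:lift}
Let $a\colon\Z[T]\to\Z[T']$ be an equivariant homomorphism, and write
$a(t)=\sum_{t'}a(t,t')\,t'$. The coefficients are constant on each orbit
$O\subseteq T\times T'$; call the common value $a(O)$. A span
$T\leftarrow O\to T'$ with $O$ finite induces a map of Mackey functors
$\langle O\rangle\colon\uA\{T\}\to\uA\{T'\}$ by $Y\mapsto Y\times_TO$. Define
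\[
 \hat a=\sum_Oa(O)\,\langle O\rangle\colon\uA\{T\}\to\uA\{T'\}.
\]
The sum is finite on each orbit of $T$. The assignment $a\mapsto\hat a$ is
additive and preserves identities. The orbits $O$ that lie over the orbit of $t$
correspond to the $G_t$-orbits in $T'$, so
\begin{equation}\label{eq:generators}
 \hat a[t]=\sum_{t'\in T'/G_t}a(t,t')\,
 \tr_{G_t\cap G_{t'}}^{G_t}\res^{G_{t'}}_{G_t\cap G_{t'}}[t'].
\end{equation}
\end{construction}

Lifting does not always respect composition. The diagonal $\Z\to\Z[G]$ and the
augmentation $\Z[G]\to\Z$ compose to $|G|$, while their lifts compose to the
class $[G/e]$ in the Burnside ring. We need a criterion that excludes this.
Given $a\colon\Z[T]\to\Z[T']$ and $b\colon\Z[T']\to\Z[T'']$, call $t'$ a
\emph{middle term} for $(t,t'')$ if $a(t,t')\,b(t',t'')\neq0$.

\begin{lemma}\label{lem:lift}
Let $a$ and $b$ be equivariant homomorphisms as above.
\begin{enumerate}[(a)]
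\item If $G_t\cap G_{t''}$ fixes each middle term for $(t,t'')$, for all $t$ and
$t''$, then $\hat b\,\hat a=\widehat{ba}$. This holds if $|G|$ is odd and no pair
has more than two middle terms.
\item If $T=M\times P$, $T'=M\times P'$, and $a$ is $\Z[M]$-linear, then
$\hat a$ is $\uR$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Spans compose by pullback, so
$\hat b\,\hat a=\sum_Qa(t,t')\,b(t',t'')\,\langle Q\rangle$, where $Q$ runs over
the orbits of triples $(t,t',t'')$ with $t'$ a middle term. By hypothesis, $Q$
maps isomorphically onto the orbit $O$ of $(t,t'')$, and different middle terms
for $(t,t'')$ give different orbits $Q$. The coefficient of $\langle O\rangle$
is therefore $\sum_{t'}a(t,t')\,b(t',t'')=(ba)(O)$. For the last sentence, a
group of odd order acts trivially on a set with at most two elements.

(b) The map $\hat a$ sends $T\xleftarrow{\tau}Y\to U$ to
$\sum_{r\neq0}r\,[T'\leftarrow Y_r\to U]$, where
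$Y_r=\{(y,t'):a(\tau(y),t')=r\}$. By linearity, multiplication by a monomial
$m$ is a coefficient-preserving bijection from the terms of $a(t)$ to the terms
of $a(mt)$. In the notation of \eqref{eq:action}, this gives an isomorphism of
spans $Z\times_UY_r\cong(Z\times_UY)_r$, as required.
\end{proof}

\section{Koszul resolutions for groups of odd order}\label{sec:odd}

Throughout this section, $|G|$ is odd.

\subsection{Lifting the Taylor complex}
Let $V$ be the set of all cosets $gH\subseteq G$ of all subgroups $H\leq G$,
with $G$ acting by left translation. Let $P_k$ be the $G$-set of $k$-element
subsets of $V$. For $S\subseteq V$, put
\[
 m_S=\operatorname{lcm}\{x^c:c\in S\}=x^{\bigcup S}.
\]

\begin{construction}\label{con:Taylor}
For $S\in P_k$, the wedge of the members of $S$ is an element of
$\bigwedge^k\Z[V]$ defined up to sign. It is fixed by $G_S$, because $G_S$ has
odd order. Choosing the sign for one $S$ in each orbit and translating, we get a
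basis $\{z_S\}$ of $\bigwedge\Z[V]$ with $gz_S=z_{gS}$ and $z_\emptyset=1$.

Let $\partial$ be the graded derivation of $\bigwedge\Z[V]$ with $\partial c=1$
for all $c\in V$. It is equivariant, and
\begin{equation}\label{eq:Leibniz}
 \partial^2=0,\qquad\partial(c\wedge z)+c\wedge\partial z=z.
\end{equation}
Define signs $\sigma(S,c)$ by
$\partial z_S=\sum_{c\in S}\sigma(S,c)\,z_{S\setminus c}$.

The \emph{Taylor complex} has $\Z[M\times P_k]$ in degree $k$. We write $me_S$
for the basis element $(m,S)$. The differential is the equivariant
$\Z[M]$-linear map
\[
 de_S=\sum_{c\in S}\sigma(S,c)\,\frac{m_S}{m_{S\setminus c}}\,e_{S\setminus c}.
\]
Let $\uK_k=\uR\{P_k\}=\uA\{M\times P_k\}$, with differential $\hat d$. Note that
$\uK_0=\uR$.
\end{construction}

We also write $e_S$ for the generator $[(1,S)]\in\uK_k(G/G_S)$. An element of
$G_S$ fixes the term $(m_S/m_{S\setminus c},S\setminus c)$ exactly when it fixes
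$c$. So \eqref{eq:generators} becomes
\begin{equation}\label{eq:differential}
 \hat de_S=\sum_{c\in S/G_S}\sigma(S,c)\,\tr_{G_S\cap G_c}^{G_S}
 \Big(\frac{m_S}{m_{S\setminus c}}\,e_{S\setminus c}\Big),
\end{equation}
where both factors in the parentheses are restricted to $G_S\cap G_c$.

\begin{theorem}\label{thm:odd}
$\uK_\bullet\xrightarrow{\varepsilon}\uA$ is a resolution by free $\uR$-modules,
of length $|V|=\sum_{H\leq G}[G:H]$.
\end{theorem}

\begin{proof}
The module $\uK_k$ is free, and it is nonzero exactly for $0\leq k\leq|V|$. The
map $\hat d$ is $\uR$-linear by Lemma~\ref{lem:lift}(b).

Give $me_S$ the \emph{weight} $w=m\,m_S$. Then $d$ preserves weights. There is
one basis element of weight $w$ for each subset $S$ of
\[
 V_w=\{c\in V:c\subseteq\supp w\},
\]
and $me_S\mapsto z_S$ identifies the weight $w$ part of the Taylor complex with
$(\bigwedge\Z[V_w],\partial)$, compatibly with the action of $G$. In
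particular, $d^2=0$. The only basis element of weight $1$ is $e_\emptyset$. Hence
$\uK_\bullet=\uA\oplus\uK^+_\bullet$ as Mackey functors, where $\uK^+_\bullet$
comes from the weights $w\neq1$ and is preserved by $\hat d$. By
Lemma~\ref{lem:R}, $\varepsilon$ is the projection onto $\uA$.

Let $w\neq1$ and pick $g\in\supp w$. The coset $c_w=G_wg=g(g^{-1}G_wg)$ belongs
to $V_w$ and is fixed by $G_w$. Make this choice for one $w$ in each orbit, and
set $c_{\gamma w}=\gamma c_w$. Then
\[
 h=c_w\wedge-\qquad\text{in weight $w$}
\]
is an equivariant map, and \eqref{eq:Leibniz} gives $dh+hd=\id$ in all weights
$w\neq1$.

It remains to lift these identities. For $dd$, a pair has at most two middle
terms, one for each order in which two cosets can be deleted. For $dh$ and
$hd$, a pair has at most one, since $h$ only inserts $c_w$. By
Lemma~\ref{lem:lift}(a),
\[
 \hat d\,\hat d=0,\qquad\hat d\,\hat h+\hat h\,\hat d=\id
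 \qquad\text{on }\uK^+_\bullet.
\]
So $\uK^+_\bullet$ is a contractible complex of Mackey functors, and
$\uK_\bullet\to\uA$ is a resolution.
\end{proof}

\begin{example}
For $G=C_3$, the set $V$ consists of three singletons and $G$ itself. The
singletons span the lift of the classical Koszul complex. A weight such as
$x_0^2x_1$ has trivial stabilizer, so $c_w$ is a singleton. The weights
$(x_0x_1x_2)^i$ with $i\geq1$ are fixed by $G$, and for these $c_w=G$. This
extra member of $V$ is the generator whose boundary is $\nm_e^{C_3}(x)$.
\end{example}

\subsection{Cyclic groups of odd prime power order}
Now let $G=C_{p^n}$. Then $V=\coprod_{j=0}^nG/C_{p^j}$, so a subset
$S\subseteq V$ is a tuple $(I_0,\ldots,I_n)$ with $I_j\subseteq G/C_{p^j}$. We
take the wedge $z_S$ with the factors from $I_0$ first, then those from $I_1$,
and so on. For $c\in G/C_{p^j}$ and $g\in c$, Lemma~\ref{lem:R} identifies $x^c$
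with $\nm_e^{C_{p^j}}(x_g)$. In this notation, the multicomplex of \cite{MQS}
reads as follows.

\begin{construction}[{\cite[Construction 7.2]{MQS}}]\label{con:MQS}
In multidegree $(i_0,\ldots,i_n)$, take the free $\uR$-module on the $G$-set of
tuples $S=(I_0,\ldots,I_n)$ with $|I_j|=i_j$. The generator for $S$ lies at
level $G/G_S$, and is written as a formal fraction $z_S/D_S$ with
\[
 D_S=\prod_{j=0}^{n-1}\ \prod_{c\in\Inc_j}x^c,\qquad
 \Inc_j=\{c\in I_j:c\text{ lies in another member of }S\}.
\]
(In \cite{MQS}, norm and restriction symbols are inserted in the fraction to
record its level.) The $j$-th differential is
\[
 \frac{z_S}{D_S}\longmapsto\sum_{c\in I_j/G_S}\pm
 \tr_{G_S\cap C_{p^j}}^{G_S}\Big(x^c\,\frac{z_{S\setminus c}}{D_S}\Big).
\]
The sign is the Koszul sign for the position of $c$ in $I_j$, and common factors
of $x^c$ and $D_S$ are cancelled to express each term as a multiple of
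$z_{S\setminus c}/D_{S\setminus c}$. The two formulas displayed in \cite{MQS}
are the cases $G_S\leq C_{p^j}$ and $G_S>C_{p^j}$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Any two cosets in $V$ are nested or disjoint. So the maximal members of $S$
partition $\bigcup S$, and $D_S=\big(\prod_{c\in S}x^c\big)/m_S$. Therefore
\[
 x^c\,\frac{z_{S\setminus c}}{D_S}
 =\frac{m_S}{m_{S\setminus c}}\cdot\frac{z_{S\setminus c}}{D_{S\setminus c}}.
\]
For $c\in I_j$, we have $G_c=C_{p^j}$, and $\sigma(S,c)$ is the Koszul sign
within $I_j$ times the totalization sign $(-1)^{i_0+\cdots+i_{j-1}}$. Comparing
with \eqref{eq:differential}, we see that $z_S/D_S\mapsto e_S$ identifies the
total complex with $\uK_\bullet$. (Separating multidegrees in
$\hat d\,\hat d=0$ also confirms that Construction~\ref{con:MQS} is a
multicomplex.) Now apply Theorem~\ref{thm:odd}, with $|V|=\sum_{i=0}^np^i$.
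\end{proof}

\begin{remark}\label{rem:denominators}
In \cite[Construction 7.2]{MQS}, $\Inc_j$ is printed as the set of $c\in I_j$
that lie in a member of $I_{j+1}$. For $n=1$ this is the definition above. For
$n\geq2$ it cannot be taken literally. Let $S=\{c_0,c_1,c_2\}$ with
$c_j=C_{p^j}$. The printed denominator is $x^{c_0}x^{c_1}$, so deleting $c_1$
produces $z_{\{c_0,c_2\}}/x^{c_0}$. But the printed generator for $\{c_0,c_2\}$
has denominator $1$, so this fraction is not in the module.

Admitting the fractions that the differentials produce leads exactly to
Construction~\ref{con:MQS}. Indeed, given $S$, form $S'$ by adding every coset
that lies between two members of $S$. The two rules agree on $S'$, and deleting
the added cosets one at a time turns $z_{S'}/D_{S'}$ into $\pm z_S/D_S$.
Conversely, each printed generator is a monomial multiple of ours, and the span
of ours is closed under the differentials. The generator in tridegree $(9,0,1)$
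in \cite[Notation 6.9]{MQS} is already written with our denominator.
\end{remark}

\section{Resolutions for arbitrary finite groups}\label{sec:all}

Odd order was used to choose the $z_S$ and to lift $d^2=0$. Both needs disappear
if we replace sets of cosets by chains of subsets. Let $G$ be any finite group.

\begin{construction}
Let $F_k$ be the $G$-set of chains
$B=(\emptyset=B_0\subsetneq B_1\subsetneq\cdots\subsetneq B_k\subseteq G)$. Put
$m_B=x^{B_k}$, and for $1\leq i\leq k$ let $\delta_iB$ be the chain with $B_i$
omitted. On $\Z[M\times F_k]$, define a $\Z[M]$-linear map by
\[
 de_B=\sum_{i=1}^k(-1)^{k-i}\,\frac{m_B}{m_{\delta_iB}}\,e_{\delta_iB}.
\]
Let $\uL_k=\uR\{F_k\}$, with differential $\hat d$.
\end{construction}

\begin{theorem}\label{thm:all}
$\uL_\bullet\xrightarrow{\varepsilon}\uA$ is a free $\uR$-module resolution of
length $|G|$. No projective resolution of $\uA$ is shorter.
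\end{theorem}

\begin{proof}
Give $me_B$ the weight $m\,m_B$. In weight $w$, the basis consists of the chains
with $B_k\subseteq\supp w$, and $d=\sum_i(-1)^{k-i}\delta_i$, so $d^2=0$. For
$w\neq1$, let $h$ append $\supp w$ to a chain with $B_k\neq\supp w$, and send
the other chains to zero. In the first case $dhB=B-hdB$, and in the second
$hdB=B$. Thus $dh+hd=\id$ in the weights $w\neq1$. For a basis element $t$,
every term of $dt$ and of $ht$ is fixed by $G_t$. So Lemma~\ref{lem:lift}(a)
applies to $dd$, $dh$, and $hd$, and we conclude as in Theorem~\ref{thm:odd}.
The longest chains have $k=|G|$.

Evaluating a projective resolution of $\uA$ at $G/e$ gives a projective
resolution of $\Z$ over $\Z[M]$, a polynomial ring in $|G|$ variables. Such a
resolution has length at least $|G|$.
\end{proof}

\section{Hochschild homology and Tor}\label{sec:tor}

The resolutions were introduced in order to compute Hochschild homology, by way
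of the next statement. The change of variables in its proof is the classical one
\cite[Section X.6]{CE56}, also used in \cite{MQS}; we apply it directly to the
cyclic nerve.

\begin{proposition}[{\cite[Corollary 4.12]{MQS}}]
Let $\uR'=\uA^{\cO}[x_{G/H}]$ be a free incomplete Tambara functor that is
projective as a Mackey functor. Then
$\uHH_*(\uR')\cong\uR'\boxtimes\uTor_*^{\uR'}(\uA,\uA)$.
\end{proposition}

\begin{proof}
The box product is the coproduct of $\cO$-Tambara functors
\cite[Theorem 5.3]{BH18}. So in degree $k$ the cyclic nerve is free on
generators $x_0,\ldots,x_k$ at level $G/H$, and hence also on $x_0$ and
$y_i=x_i-x_0$ for $1\leq i\leq k$. All faces fix $x_0$. The inner faces merge
adjacent $y_i$, and the outer faces kill $y_1$ and $y_k$, respectively. The
Hochschild complex is therefore $\uR'\boxtimes B(\uA,\uR',\uA)$, where $B$ is the
bar complex. Since $\uR'$ is projective, $B(\uA,\uR',\uA)$ computes $\uTor$ and
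$\uR'\boxtimes-$ is exact.
\end{proof}

For $G=C_p$, let $\langle N\rangle$ be the Mackey functor with the abelian group
$N$ at the fixed level and $0$ at the underlying level.

\begin{proposition}\label{prop:Cp}
For $G=C_p$ with $p$ an odd prime,
\[
 \uTor_k^{\uR}(\uA,\uA)\cong
 \begin{cases}
 \uA&k=0,\\
 \uA\{G/e\}\oplus\langle\Z\rangle&k=1,\\
 \uA\{G/e\}^{\oplus\binom pk/p}&k\text{ even, }2\leq k\leq p-1,\\
 \uA\{G/e\}^{\oplus\binom pk/p}\oplus\langle\Z/p\rangle
 &k\text{ odd, }3\leq k\leq p-2,\\
 \uZ&k=p,\\
 0&k>p.
 \end{cases}
\]
\end{proposition}

\begin{proof}
In $\uA\boxtimes_{\uR}\uK_\bullet$, only the terms of \eqref{eq:differential}
with $m_S=m_{S\setminus c}$ survive, so the complex splits according to
$\bigcup S$. If $\bigcup S\neq G$, then $S$ consists of singletons and the
differential vanishes. These $S$ give $\uA$ and the copies of $\uA\{G/e\}$.

In the remaining summand, the generator $e_V$ cancels against the generator for
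the set of all singletons. This leaves a complex $\uD_\bullet$ on the sets
$I\cup\{G\}$, where $I$ is a proper subset of the singletons. We have
$\uD_1=\uA$. For $k\geq2$, $\uD_k$ is the fixed point functor of the simplicial
chains $C_{k-2}(Y)$, where $Y\cong S^{p-2}$ is the boundary of the simplex with
vertex set $G$, on which $G$ acts freely. The underlying level of $\uD_\bullet$
is exact except in degree $p$, and $H_p(\uD_\bullet)$ is the fixed point functor
$\uZ$ of $H_{p-2}(Y)=\Z$.

At the fixed level, $C_*(Y)^G\cong C_*(Y)_G$ has homology $H_j(C_p;\Z)$ for
$j\leq p-3$. For $j>0$, this is $\Z/p$ if $j$ is odd and $0$ if $j$ is even, and
it contributes in degree $k=j+2$. The group $H_0(C_p;\Z)=\Z$ maps into
$\uA(G/G)$ by $1\mapsto\pm[G/e]$, which is injective with cokernel $\Z$.
\end{proof}

\begin{remark}
For $p=3$, Proposition~\ref{prop:Cp} agrees with \cite[Theorem 5.3]{MQS}. For
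$p\geq5$, the summands $\langle\Z/p\rangle$ are missing there. The discrepancy
traces to \cite[Lemma 5.12]{MQS}, which asserts that the subcomplex of
$\uK_\bullet$ spanned by the singletons is exact in degrees $1,\ldots,p-1$. In
weight $x^G$ and degrees $1,\ldots,p-1$, the fixed level of that subcomplex is a
shift of $C_*(Y)_G$. So it has homology $H_1(C_p;\Z)=\Z/p$ in degree $2$ when
$p\geq5$. Our proof of Theorem~\ref{thmA} does not involve these homology groups.
\end{remark}

\end{document}
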